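\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A Bethe Formula for the Entropy of Random Microstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the large $N$ entropy of arbitrary polynomials in independent Haar unitary matrices with Gaussian noise added, without any convexity or smallness assumption. Every limit point is an average of an explicit combination of Fuglede--Kadison determinants, taken over conditional expectations that are determined by finitely many of their values. This yields microstate-free lower bounds for free entropy and orbital free entropy, and sufficient conditions for the existence of the limit. Whether the limit always exists is left open.
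\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathcal M,\tau)$ be generated by Haar unitaries $\mathbf u=(u_1,\dots,u_n)$ and standard semicircular elements $\mathbf s=(s_1,\dots,s_d)$, all freely independent. We fix a tuple $\mathbf x=(x_1,\dots,x_d)$ of self-adjoint polynomials in the $u_i^{\pm1}$ of degree at most $D$, where $D\ge1$, and put $\mathbf y:=\mathbf x+\mathbf s$. When $n\ge2$ the distributions of such $\mathbf x$ are dense among all distributions that have matricial microstates, because $W^*(\mathbf u)$ contains the hyperfinite II$_1$ factor.

Two questions lie behind the work of Hiai, Miyamoto and Ueda \cite{HMU,Ueda} on orbital free entropy $\chi_{\rm orb}$. The first is whether the limit superior in Voiculescu's free entropy $\chi$ \cite{V2} is a limit; see \cite[Remark 2.9]{Ueda}. The second is whether microstate entropy can be computed without microstates. Biane, Capitaine and Guionnet \cite{BCG} proved $\chi\le\chi^*$, where $\chi^*$ is the entropy of \cite{V5}, and gave a lower bound for solutions of certain free stochastic differential equations. Both questions have positive answers for suitable convex potentials, by Dabrowski \cite{Dab} and Jekel \cite{Jek1}. Beyond convexity one can have $-\infty<\chi<\chi^*$ \cite{OpenAI,Jek3}. Roughly speaking, a tuple of matrices may determine structure that no polynomial in it detects. Jekel \cite{Jek2} has given a general stochastic control formula along ultrafilters, which is evaluated in an ultraproduct of random matrix algebras.

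We study these questions for the natural random microstates of $\mathbf y$, in the spirit of Biane and Dabrowski \cite{BD}. Let $U$ be an $n$-tuple of Haar unitary matrices and $S$ a $d$-tuple of GUE matrices, all independent and of size $N$. The normalized differential entropy of $Y:=\mathbf x(U)+S$ is
\begin{equation}\label{hN}
h_N:=\frac1{N^2}h(Y)+\frac d2\log N=\frac d2\log2\pi e+\frac1{N^2}I(U;Y).
\end{equation}
For a von Neumann algebra $P$ containing $\mathbf y$, which stands for what $Y$ determines, we define the \emph{Bethe entropy}
\begin{equation}\label{Bethe}
\cB(P):=\frac d2\log2\pi e+\frac14\sum_{k=1}^d\|x_k-E_P(x_k)\|_2^2
+\frac12\Big(\sum_{i=1}^nL_P(B_{D-1}\cup B_{D-1}u_i)-L_P(B_D)\Big).
\end{equation}
Here $B_R$ is the set of reduced words of length at most $R$, and $L_P(A)$ is the logarithm of the Fuglede--Kadison determinant of the finite matrix $[E_P(gh^{-1})]_{g,h\in A}$. Our main result, Theorem \ref{main}, says that for every free ultrafilter $\omega$ there is a probability measure $w_\omega$ with
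\begin{equation}\label{formula}
\lim_{N\to\omega}h_N=\int_{\cP_0}\cB(P)\,dw_\omega(P).
\end{equation}
The compact set $\cP_0$ is defined without matrices and does not depend on $\omega$. Its members satisfy a Schwinger--Dyson equation and a Markov property. The latter makes every $E_P(g)$ a rational function of those with $|g|\le2D$. It follows that
\begin{equation}\label{sandwich}
\min_{\cP_0}\cB\le\liminf_{N\to\infty}h_N\le\underline\chi(\mathbf y)\le\chi(\mathbf y)\le\chi^*(\mathbf y),
\qquad \limsup_{N\to\infty}h_N\le\max_{\cP_0}\cB,
\end{equation}
where $\underline\chi$ is the limit inferior version of $\chi$. To our knowledge no formula of the kind \eqref{formula} was available for general polynomials.

We do not settle either of the two questions above. We expect that $h_N$ always converges to $\min_{\cP_0}\cB$, but we cannot identify $w_\omega$, and we prove convergence only under the additional conditions of \S5. Moreover, the natural random microstates need not have the largest possible entropy (Remark \ref{strict}).

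The proof compares the sizes $N$ and $N+1$. This is the cavity method, see \cite{ASS}, and \eqref{formula} is modelled on the Bethe formulas for inference on sparse graphs \cite{CKPZ}, from which we also take the use of a little side information. The bracket in \eqref{Bethe} is, up to sign, an operator-valued version of the finite approximants to Austin's annealed almost periodic entropy \cite{Austin}, itself an analogue of Bowen's $f$-invariant \cite{Bowen}. The coupling of the two sizes is essentially that of virtual isometries \cite{BNN}. The main technical step is Lemma \ref{column}, which shows that a single column has Gaussian conditional entropy however complicated the conditional law of $U$ may be.

We write $\F$ for the free group generated by $\mathbf u$, $|g|$ for word length, and $\|f\|_{\ell^1}$ for the sum of the absolute values of the coefficients of $f\in\C\F$. The norm $\|\cdot\|_2$ comes from $\tau$ or from $\tr=N^{-1}\Tr$, whereas $\|\cdot\|_{\rm HS}$ and the trace norm $\|\cdot\|_{\Tr}$ are not normalized. A GUE matrix has density proportional to $e^{-N\Tr S^2/2}$. A \emph{Gaussian vector} has independent centered circular complex Gaussian entries of variance $1/N$, and $|\cdot|$ is the Euclidean norm. Classical expectation and mutual information are denoted by $\E$ and $I$.

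\section{Posterior Algebras and Bethe Entropy $\cB(P)$}

The algebra $\mathcal A$ generated by $\F$ and $\mathbf y$ is the algebraic free product of $\C\F$ and $\C\langle\mathbf y\rangle$. Let $\partial_i:\mathcal A\to\mathcal A\otimes\mathcal A$ be the derivation with $\partial_iu_j=\delta_{ij}1\otimes u_j$ and $\partial_iy_k=0$. With $(a\otimes b)\,\tilde\#\,s:=bsa$ we put $J_i:=-\sum_k\partial_ix_k\,\tilde\#\,s_k$, and for $f,f'\in\mathcal A$
$$
\dv_i(f,f'):=f'\,(\tau\otimes{\rm id})(\partial_if)+({\rm id}\otimes\tau)(\partial_if')\,f-f'J_if .
$$
Let $\mathcal D\subset\mathcal M$ be the linear span of all these elements.

\begin{definition}
A \emph{posterior algebra} is a von Neumann subalgebra $P$ of a tracial extension of $(\mathcal M,\tau)$ such that $\mathbf y\subset P$ and $E_P(\mathcal D)=0$.
\end{definition}

The condition is integration by parts for the conditional law of $U$ given $Y$; see Lemma \ref{limit}, which also shows that $W^*(\mathbf y)$ is a posterior algebra. For finite $A,A'\subset\F$ write
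$$K_{A,A'}:=[E_P(gh^{-1})]_{g\in A,\,h\in A'},\qquad K_A:=K_{A,A}.$$

\begin{lemma}\label{gap}
Put $C_0:=1+\sum_i(3+2\|J_i\|)$. Every posterior algebra satisfies $(C_0^2|A|)^{-1}\le K_A\le|A|$ for every finite $A\subset\F$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $\epsilon_i(g)$ be $1$ if the reduced word $g$ begins with $u_i$, and $0$ otherwise. Since $\tau$ vanishes on $\F\setminus\{1\}$,
$$\dv_i(g,h^{-1})=(\epsilon_i(g)-\epsilon_i(h))\,h^{-1}g-h^{-1}J_ig .$$
For a finite formal sum $f=\sum_g g\,b_g$ with $b_g\in P$, put $\pi_if:=\sum_g\epsilon_i(g)\,g\,b_g$. For two such sums the condition $E_P(\mathcal D)=0$ gives
$$\langle\pi_if,f'\rangle-\langle f,\pi_if'\rangle=\langle J_if,f'\rangle .$$
Taking $f'=\pi_if$ we get $\|\pi_if\|_2\le(1+\|J_i\|)\|f\|_2$. The part of $f$ made of words that begin with $u_i^{-1}$ is $u_i^{-1}(1-\pi_i)(u_if)$. Hence $\|b_1\|_2\le C_0\|f\|_2$, and by left translation $\|b_g\|_2\le C_0\|f\|_2$ for all $g$. It remains to note that $\langle K_Ab,b\rangle=\|\sum_{g\in A}g^{-1}b_g\|_2^2$ for $b\in P^A$.
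\end{proof}

Thus $L_P(A):=(\Tr\otimes\tau)(\log K_A)$ is finite, and \eqref{Bethe} makes sense. For $R\ge1$ set
$$
A_{i,R}:=B_{R-1}\cup B_{R-1}u_i,\qquad \beta_R(P):=\sum_{i=1}^nL_P(A_{i,R})-L_P(B_R).
$$
We call $P$ \emph{Markov} if $\beta_R(P)=\beta_D(P)$ for all $R\ge D$. The next proposition, whose proof follows the pattern of \cite{Bowen,Austin}, explains the name.

\begin{proposition}\label{mono}
For every posterior algebra $\beta_R(P)\le\beta_{R+1}(P)$. If $P$ is Markov, then each $E_P(g)$, $g\in\F$, is obtained from the $E_P(h)$, $|h|\le2D$, by finitely many sums, products and inversions of matrices.
\end{proposition}

\begin{proof}
Write $L=L_P$, which is invariant under right translations. For pairwise disjoint finite sets $B,A_1,\dots,A_m$ we have
\begin{equation}\label{fischer}
L(B\cup A_1\cup\dots\cup A_m)-L(B)\le\sum_j\big(L(B\cup A_j)-L(B)\big),
\end{equation}
with equality if and only if $K_{A_j,A_l}=K_{A_j,B}K_B^{-1}K_{B,A_l}$ for all $j\ne l$. Indeed, the two sides are the log-determinants of the Schur complement $T$ of $K_B$ and of its block diagonal part $T_0$. One applies $\log t\le t-1$ to $T_0^{-1/2}TT_0^{-1/2}$, which has the same trace as the identity.

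Now $B_R\cap B_Ru_i=A_{i,R}$ and $B_R\cup B_Ru_i=A_{i,R+1}$. Also $B_{R+1}\setminus B_R$ is the disjoint union of the $2n$ sets $B_Ru_i^{\pm1}\setminus B_R$. So \eqref{fischer} gives
$$
L(A_{i,R+1})\le2L(B_R)-L(A_{i,R}),\qquad
L(B_{R+1})\le2\sum_iL(A_{i,R+1})-(2n-1)L(B_R).
$$
Adding these $n+1$ inequalities yields $\beta_R\le\beta_{R+1}$. If equality holds, then the first $n$ of them express the $K_{A_{i,R+1}}$ in terms of $K_{B_R}$, and the last expresses $K_{B_{R+1}}$ in terms of the $K_{A_{i,R+1}}$. Induction on $R\ge D$ finishes the proof.
\end{proof}

We identify two posterior algebras when the families $(\mathbf u,\mathbf s,(\phi_g)_{g\in\F})$, $\phi_g:=E_P(g)$, have the same $*$-distribution. Let $\cP$ be the resulting set of distributions, with the topology of convergence of moments. A distribution of $(\mathbf u,\mathbf s)$ together with contractions $\phi_g$ lies in $\cP$ exactly when
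\begin{equation}\label{moments}
\tau\big(b\,(g-\phi_g)\big)=0,\qquad\tau\big(b\,\dv_i(f,f')\big)=0
\end{equation}
for all $g,i,f,f'$ and all $*$-polynomials $b$ in $\mathbf y$ and the $\phi_h$; take for $P$ the algebra that these generate. Hence $\cP$ is compact and metrizable. By Lemma \ref{gap} the functions $\beta_R$ and $\cB$ are continuous on it. The Markov ones form a closed subset $\cP_0$.

\section{Conditional Entropy of a Column}

We first recall a form of the relation between mutual information and mean square error \cite{GSV}. Let $\Theta$ be a random variable and $\cH$ a $\sigma$-field. Let $S$ be white Gaussian noise in a Euclidean space, of variance $v$ per real coordinate and independent of $(\Theta,\cH)$. Let $\xi_0,\xi_1$ be square integrable functions of $\Theta$ and put $\xi_\theta:=(1-\theta)\xi_0+\theta\xi_1$. Then for every square integrable $\cH$-measurable $c$
\begin{multline}\label{interp}
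I(\Theta;\xi_1+S\,|\,\cH)-I(\Theta;\xi_0+S\,|\,\cH)\\
=\frac1v\int_0^1\E\big\langle\xi_1-\xi_0-c,\ \xi_\theta-\E[\xi_\theta\,|\,\cH,\xi_\theta+S]\big\rangle\,d\theta .
\end{multline}
Indeed, the derivative of $h(\xi_\theta+S\,|\,\cH)$ is minus the pairing of $\xi_1-\xi_0$ with the score of $\xi_\theta+S$. That score is $v^{-1}(\E[\xi_\theta\,|\,\cH,\xi_\theta+S]-\xi_\theta-S)$, and $c$ contributes nothing. In particular
\begin{equation}\label{immse}
\frac d{d\gamma}I(\Theta;\sqrt\gamma\,\xi+S\,|\,\cH)=\frac1{2v}\E\big|\xi-\E[\xi\,|\,\cH,\sqrt\gamma\,\xi+S]\big|^2,
\end{equation}
and the right-hand side is non-increasing in $\gamma$. By finite dimensional approximation both formulas hold for square integrable signals with countably many coordinates.

In the next lemma $B$ is a random $pN\times qN$ matrix with $\|B\|\le b$, and $\cF$ is a $\sigma$-field. The Gaussian vectors $V_j\in\C^{qN}$ and $Z_j\in\C^{pN}$ are independent of each other and of $(B,\cF)$.

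\begin{lemma}\label{column}
Put $K:=\E[BB^*|\cF]$. Suppose that $N^{-1}\E\|\E[BB^*|\cG]-K\|_{\rm HS}^2\le\varepsilon^2$ whenever $\cG$ is generated by $\cF$ and at most $m$ vectors $\sqrt{\gamma_j}BV_j+Z_j$ with $0\le\gamma_j\le2$. Then
$$
\big|I(B,V_1;BV_1+Z_1\,|\,\cF)-\E\Tr\log(1+K)\big|\le CN(\varepsilon+m^{-1/2}),
$$
where $C$ depends only on $p,q,b$.
\end{lemma}

\begin{proof}
Fix $\gamma\in[0,1]$ and put
$$
\eta_j:=\sqrt\gamma BV_j+Z_j,\qquad e_k:=\E\big|BV_1-\E[BV_1|\cF,\eta_1,\dots,\eta_k]\big|^2,
$$
and $\psi(K):=N^{-1}\E\Tr K(1+\gamma K)^{-1}$. By \eqref{immse} it suffices to show $|e_1-\psi(K)|\le C(\varepsilon+m^{-1/2})$. The number $\psi(K)$ is the least error of an estimator $L\eta_1$ with $\cF$-measurable $L$, so $e_1\le\psi(K)$.

For the other direction note that $e_k$ is non-increasing and bounded. Hence there is $k\le m$ with $\delta^2:=e_k-e_{k+1}\le C/m$. Let $\cF'$ be generated by $\cF$ and $\eta_3,\dots,\eta_{k+1}$, and write $\E[BV_1|\cF',\eta_1]=F(\eta_1)$ with an $\cF'$-measurable random function $F$. This is at $L^2$-distance $\delta$ from $\E[BV_1|\cF',\eta_1,\eta_2]$. The same holds, with the same $F$, for the second column and for the rotated column $\eta_+:=(\eta_1+\eta_2)/\sqrt2$. Therefore
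$$\big\|F(\eta_+)-(F(\eta_1)+F(\eta_2))/\sqrt2\big\|_{L^2}\le3\delta .$$
Given $(B,\cF')$, the vectors $\eta_1,\eta_2$ are independent centered Gaussians with a common non-degenerate law. Let $F=\sum_{j\ge0}F_j$ be the Hermite decomposition for that law. Conditioning further on $\eta_+$ gives
$$\sum_j(1-2^{(1-j)/2})^2\,\E|F_j(\eta_1)|^2\le9\delta^2.$$
Since $F(e^{i\theta}\eta)=e^{i\theta}F(\eta)$, the term $F_1$ is complex linear. Thus there is a $(B,\cF')$-measurable matrix $L$ with
\begin{equation}\label{linear}
\|F(\eta_1)-L\eta_1\|_{L^2}\le11\delta .
\end{equation}

Next we remove the dependence of $L$ on $B$. Write $Z_1=(Z'+Z'')/\sqrt2$ with independent Gaussian vectors, and put $\eta^0:=\sqrt\gamma BV_1+Z'/\sqrt2$. Let $\tilde LZ''/\sqrt2$ be the orthogonal projection of $Z''\mapsto F(\eta^0+Z''/\sqrt2)$ onto the complex linear functions of $Z''$. Then $\tilde L$ is $(\cF',\eta^0)$-measurable. Applying the same projection in \eqref{linear} gives $(2N)^{-1}\E\|\tilde L-L\|_{\rm HS}^2\le121\delta^2$. Since $(V_2,Z_2)$ is independent of $(B,\cF',\eta^0)$, it follows that $\|F(\eta_2)-\tilde L\eta_2\|_{L^2}\le C\delta$. With $\tilde K:=\E[BB^*|\cF',\eta^0]$ we conclude that
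$$
\sqrt{e_1}\ge\sqrt{e_k}=\|BV_2-F(\eta_2)\|_{L^2}\ge\|BV_2-\tilde L\eta_2\|_{L^2}-C\delta\ge\psi(\tilde K)^{1/2}-C\delta .
$$
The hypothesis applies to $(\cF',\sqrt2\,\eta^0)$ and gives $|\psi(\tilde K)-\psi(K)|\le C\varepsilon$.
\end{proof}

\section{The Cavity Formula}

Choose self-adjoint $z_1,z_2,\ldots\in\C\F$ that span $\C\F$ and satisfy $\sum_j(1+\deg z_j)\|z_j\|_{\ell^1}\le1$. For $\lambda\ge0$ put
$$\xi_\lambda(U):=\big(x_1(U),\dots,x_d(U),\sqrt\lambda\,z_1(U),\sqrt\lambda\,z_2(U),\dots\big).$$
Add an independent GUE matrix to each component, the first $d$ of these being $S$, and let $\cF_{N,\lambda}$ be the $\sigma$-field generated by the result. Put $I_N(\lambda):=I(U;\cF_{N,\lambda})$. By \eqref{immse},
\begin{equation}\label{pert}
0\le I_N(\lambda)-I(U;Y)\le\lambda N^2 .
\end{equation}
Let $\phi_g:=\E[g(U)|\cF_{N,\lambda}]$, and let $\nu_{N,\lambda}$ be the $*$-distribution of $(U,S,(\phi_g)_g)$ under $\E\circ\tr$. Each moment is bounded uniformly in $N$ and $\lambda$, so these distributions have compact metrizable closure.

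\begin{lemma}\label{limit}
Every limit point of $\nu_{N,\lambda}$ as $N\to\infty$ and $\lambda\to0$ belongs to $\cP$.
\end{lemma}

\begin{proof}
By asymptotic freeness \cite{V91} the limit restricts to the distribution of $(\mathbf u,\mathbf s)$. It is a tracial state with the moment bounds of bounded variables, so it is realized in a tracial von Neumann algebra. The first identity in \eqref{moments} holds for every $N$.

For the second, consider the density of $U$ given $\cF_{N,\lambda}$ with respect to Haar measure. It is proportional to $\exp(-\frac N2\sum_k\Tr(Y_k-x_k(U))^2)$ times the analogous factor for the $z_j$. Integrate the $(p,q)$ entry of $fbf'$ by parts along $U_i\mapsto e^{tE_{pq}}U_i$, extending the Lie derivative complex linearly, and sum over $p,q$. As $b$ is $\cF_{N,\lambda}$-measurable, we get
$$
\E\,(\tr\otimes\tr)\big(\partial_if\cdot(1\otimes bf')+(fb\otimes1)\cdot\partial_if'\big)=\E\tr(J_ifbf')+O(\sqrt\lambda).
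$$
In each term on the left one of the two traces involves only $(U,Y)$, and it converges in $L^2$ to its value under $\tau$. The identity follows.
\end{proof}

Put $m_N(\lambda):=\sum_j\E\|z_j(U)-\E[z_j(U)|\cF_{N,\lambda}]\|_2^2$, a non-increasing function with values in $[0,1]$. Call $\lambda\in[0,1]$ \emph{good for} $N$ if
$$m_N(\lambda)-m_N(\lambda+N^{-1/4})\le N^{-1/8}.$$
The integral of the left-hand side over $[0,1]$ is at most $N^{-1/4}$. So the values that are not good have measure at most $N^{-1/8}$.

\begin{lemma}\label{stable}
Fix $C>0$ and $g\in\F$. Then $\E\|\E[g(U)|\cG]-\phi_g\|_2^2\to0$ as $N\to\infty$, uniformly over all $\lambda$ good for $N$ and all $\sigma$-fields $\cG\supset\cF_{N,\lambda}$, on any enlarged probability space, with $I(U;\cG\,|\,\cF_{N,\lambda})\le CN^{3/2}$.
\end{lemma}

\begin{proof}
Let $\delta=N^{-1/4}$, and let $T$ consist of the $\sqrt\delta\,z_j(U)$ with fresh GUE noise added. The pair $(\cF_{N,\lambda},T)$ is statistically equivalent to $\cF_{N,\lambda+\delta}$. Define $m(\cG)$ like $m_N(\lambda)$, with $\cG$ in place of $\cF_{N,\lambda}$. By \eqref{immse} and the chain rule,
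$$
\tfrac12\delta N^2m_N(\lambda+\delta)\le I(U;T\,|\,\cF_{N,\lambda})\le CN^{3/2}+I(U;T\,|\,\cG)\le CN^{3/2}+\tfrac12\delta N^2m(\cG).
$$
Hence
$$\sum_j\E\|\E[z_j(U)|\cG]-\E[z_j(U)|\cF_{N,\lambda}]\|_2^2=m_N(\lambda)-m(\cG)\le N^{-1/8}+2CN^{-1/4}.$$
Finally $g$ is a finite linear combination of the $z_j$.
\end{proof}

We now couple the sizes $N$ and $N+1$. Let $e$ be the last basis vector of $\C^{N+1}$ and put $U_i^\circ:=U_i\oplus1$. Let $V_i'\in\C^{N+1}$, $1\le i\le n$, be Gaussian vectors independent of each other and of $U$, with projections $V_i$ onto $\C^N$. Put $\Theta:=(U,V_1',\dots,V_n')$. Define
$$
\Omega:=\{o\}\sqcup(\F\times\{1,\dots,n\}),\qquad v_o:=e,\qquad v_{(g,i)}:=g(U)V_i,
$$
and $\Omega_R:=\{o\}\cup\{(g,i):g\in A_{i,R}\}$.

\begin{lemma}\label{couple}
Let $R\ge D$. There is an $n$-tuple $U'$ of independent Haar unitaries of size $N+1$, which is a function of $\Theta$, with the following properties.
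\begin{itemize}
\item[(1)] Each $U_i'-U_i^\circ$ has rank at most $2$.
\item[(2)] There is a bijection $g\mapsto\hat g$ of $B_R$ onto $\Omega_R$ with $\hat1=o$ and $\E|g(U')e-v_{\hat g}|^2\to0$.
\item[(3)] There are scalars $c^k_{\alpha\alpha'}$, not depending on $N$, with
$$\E\Big\|x_k(U')-x_k(U^\circ)-\sum_{\alpha,\alpha'\in\Omega_R}c^k_{\alpha\alpha'}v_\alpha v_{\alpha'}^*\Big\|_{\Tr}\to0 .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_i,w_i'$ be the unit vectors along $V_i,V_i'$. Let $T_i$ be the special unitary transformation of ${\rm span}(w_i,e)$ that sends $w_i'$ to $w_i$, extended by the identity. Put
$$U_i':=U_i^\circ\big(1-(w_i-e)(w_i-e)^*\big)T_i .$$
The last two factors send the uniformly distributed vector $w_i'$ to $e$, and $U_i^\circ$ is an independent Haar element of the stabilizer of $e$. So $U_i'$ is Haar distributed, and (1) is clear. Moreover
\begin{equation}\label{rankone}
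U_i'-U_i^\circ=-(U_iV_i-e)(V_i-e)^*+o(1),
\end{equation}
where the trace norm of the error tends to $0$ in every $L^p$, $p<\infty$.

Since $\tr g(U)\to0$ for $g\ne1$, we have $\langle v_\alpha,v_{\alpha'}\rangle\to\delta_{\alpha\alpha'}$ in every such $L^p$. The tuple $U^\circ$ permutes the $v_\alpha$ by the action $\pi$ of $\F$ that fixes $o$ and is left multiplication on each copy of $\F$. By \eqref{rankone}, $U'$ permutes them up to $o(1)$ by the action $\pi'$ obtained as follows: for each $i$, replace the $u_i$-edge from $(1,i)$ to $(u_i,i)$ and the $u_i$-loop at $o$ by the path $(1,i)\to o\to(u_i,i)$. The Schreier graph of $\pi'$ is a tree, and its ball of radius $R$ about $o$ is $\Omega_R$. This proves (2) with $\hat g:=\pi'(g)o$.

For (3), expand $g(U')-g(U^\circ)$, $|g|\le D$, as a telescoping sum of terms
$$g_1(U')\big(U_i'^{\pm1}-U_i^{\circ\pm1}\big)g_2(U^\circ),\qquad|g_1|,|g_2|\le D-1.$$
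By \eqref{rankone} the middle factor is, up to $o(1)$, a combination of the $v_\alpha v_{\alpha'}^*$ with $\alpha,\alpha'\in\Omega_1$. Under both actions a generator maps $\Omega_j$ into $\Omega_{j+1}$, which gives (3).
\end{proof}

Let $\nu$ lie in the closure of the $\nu_{N,\lambda}$, or in $\cP$. Consider the positive matrices $K_A=[\phi_{gh^{-1}}]_{g,h\in A}$ and
$$K^\circ_R:=[\phi_{gh^{-1}}-\phi_g\phi_h^*]_{g,h\in B_R\setminus\{1\}},$$
the Schur complement of the entry $\phi_1=1$ in $K_{B_R}$. For $0<\sigma\le1$ define continuous functions of $\nu$ by
\begin{align*}
\beta_R^\sigma(\nu)&:=\sum_i(\Tr\otimes\nu)\log(\sigma^2+K_{A_{i,R}})-(\Tr\otimes\nu)\log(\sigma^2+K^\circ_R),\\
\mathfrak m(\nu)&:=\sum_k\nu\Big(\Big|\sum_gx_k(g)(g-\phi_g)\Big|^2\Big),
\end{align*}
where $x_k=\sum_gx_k(g)g$. By Lemma \ref{gap}, $\beta^\sigma_R\to\beta_R$ uniformly on $\cP$ as $\sigma\to0$.

\begin{proposition}\label{step}
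We have $I_{N+1}(\lambda)-I_N(\lambda)=O(N)$ uniformly in $\lambda\in[0,1]$. If $R\ge D$ and $\lambda$ is good for $N$ and for $N+1$, then
$$
\Big|\frac{I_{N+1}(\lambda)-I_N(\lambda)}N-\beta_R^\sigma(\nu_{N,\lambda})-\frac12\mathfrak m(\nu_{N,\lambda})\Big|\le C(\sigma+\lambda)+o(1).
$$
Here $C$ depends only on $n$, $\mathbf x$ and $R$, and $o(1)\to0$ as $N\to\infty$ for fixed $\sigma$, uniformly in such $\lambda$.
\end{proposition}

\begin{proof}
Let $S'$ be a family of independent GUE matrices of size $N+1$, and put $Y':=\xi_\lambda(U')+S'$ and $Y^\circ:=\xi_\lambda(U^\circ)+S'$. Then $I(\Theta;Y')=I_{N+1}(\lambda)$. Only the $N\times N$ corner of $Y^\circ$ is informative, and it is the observation that defines $\cF_{N,\lambda}$, with signal-to-noise ratio multiplied by $1+1/N$. So $I(\Theta;Y^\circ)-I_N(\lambda)=O(N)$ by \eqref{immse}. Also $I(\Theta;Y')-I(\Theta;Y^\circ)=O(N)$ by \eqref{interp} and Lemma \ref{couple}(1), pairing the trace norm with the operator norm. This proves the first assertion.

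Assume from now on that $\lambda$ is good for $N$ and $N+1$. Lemma \ref{stable} applies to each intermediate signal-to-noise ratio, so \eqref{immse} gives more precisely
\begin{equation}\label{snr}
N^{-1}\big(I(\Theta;Y^\circ)-I_N(\lambda)\big)=\tfrac12\mathfrak m(\nu_{N,\lambda})+O(\lambda)+o(1).
\end{equation}

\emph{Step 1: revealing the perturbation.} For $\alpha\in\Omega_R\setminus\{o\}$ let $\eta_\alpha:=\sigma^{-1}v_\alpha+Z_\alpha$ with fresh Gaussian vectors $Z_\alpha\in\C^{N+1}$. Apply \eqref{interp} to $\xi_\lambda(U^\circ)$ and $\xi_\lambda(U')$, with $\cH$ generated by $\eta=(\eta_\alpha)$. In the component $x_k$ take for $c$ the self-adjoint part of the sum in Lemma \ref{couple}(3), with $v_\alpha$ replaced by $\sigma\eta_\alpha$ for $\alpha\ne o$. The expected trace norm of what remains is $O(\sigma)+o(1)$, while the signals have operator norm at most $\|x_k\|_{\ell^1}$. In the components $z_j$ take $c=0$; together they contribute $O(\lambda N)$. Hence
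$$|I(\Theta;Y'|\eta)-I(\Theta;Y^\circ|\eta)|\le C(\sigma+\lambda)N+o(N).$$
Adding $I(\Theta;\eta)$ to both terms and using the chain rule in the other order, we obtain
\begin{equation}\label{balance}
\big|I_{N+1}(\lambda)+I(\Theta;\eta|Y')-I(\Theta;Y^\circ)-I(\Theta;\eta|Y^\circ)\big|\le C(\sigma+\lambda)N+o(N).
\end{equation}

\emph{Step 2: the vectors seen from size $N$.} Apart from coordinates that are pure noise, $\eta=BV+Z$, where $V=(V_i)_i$ and $B$ is the direct sum over $i$ of the block columns $\sigma^{-1}(g(U))_{g\in A_{i,R}}$. The vector $V$ is independent of $(U,Y^\circ)$. The nonzero blocks of $BB^*$ are the $\sigma^{-2}(gh^{-1})(U)$, and $m=\lfloor\sqrt N\rfloor$ further noisy columns carry information $O(N^{3/2})$. By Lemma \ref{stable}, the hypothesis of Lemma \ref{column} holds with $\varepsilon=o(1)$, and
\begin{equation}\label{forward}
N^{-1}I(\Theta;\eta|Y^\circ)=\sum_i(\Tr\otimes\nu_{N,\lambda})\log(1+\sigma^{-2}K_{A_{i,R}})+o(1).
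\end{equation}

\emph{Step 3: the same vectors seen from size $N+1$.} By \eqref{interp} and Lemma \ref{couple}(2), replacing $v_{\hat g}$ by $g(U')e$ changes $I(\Theta;\eta|Y')$ by $o(N)$. So does changing the noise variance from $1/N$ to $1/(N+1)$. The law of $(U',Y')$ is invariant under simultaneous unitary conjugation, so $e$ may be replaced by any fixed unit vector. Using \eqref{interp} once more, we get
$$I(\Theta;\eta|Y')=I(U',W;\eta'\,|\,Y',W)+o(N),$$
where $W$ is a fresh Gaussian vector at size $N+1$ and $\eta':=(\sigma^{-1}g(U')W+Z_g)_{g\in B_R\setminus\{1\}}$.

Fix a large $\kappa$ and put $\eta_1:=\kappa W+Z_1$, with a fresh Gaussian vector $Z_1$. Conditioning on $\eta_1$ instead of $W$ increases the last mutual information by
$$I(W;\eta'\,|\,Y',\eta_1)\le I(W;\eta'\,|\,U',Y',\eta_1)\le|B_R|\,\sigma^{-2}\kappa^{-2}(N+1).$$
Here we used that $(W,\eta_1)$ is independent of $(U',Y')$. Also $I(U',W;\eta_1|Y')=(N+1)\log(1+\kappa^2)$. Now apply Lemmas \ref{column} and \ref{stable} at size $N+1$ to the column $(\eta_1,\eta')$, as in Step 2, and take the Schur complement of the entry $1+\kappa^2$. This shows that $N^{-1}I(U',W;\eta'|Y',\eta_1)$ equals
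$$(\Tr\otimes\nu_{N+1,\lambda})\log\Big(1+\sigma^{-2}\Big[\phi_{gh^{-1}}-\frac{\kappa^2}{1+\kappa^2}\phi_g\phi_h^*\Big]_{g,h\in B_R\setminus\{1\}}\Big)+o(1).$$
Letting $\kappa\to\infty$ after $N\to\infty$,
\begin{equation}\label{backward}
N^{-1}I(\Theta;\eta|Y')=(\Tr\otimes\nu_{N+1,\lambda})\log(1+\sigma^{-2}K_R^\circ)+o(1).
\end{equation}

\emph{Step 4: comparing the two conditional expectations.} Put $\delta:=N^{-1/2}$ and let $S^1,S^2$ be independent copies of $S'$. Let $\cG$ be generated by
$$\xi_\lambda(U^\circ)+\sqrt{1-\delta}\,S^1,\qquad\xi_\lambda(U')-\xi_\lambda(U^\circ)+\sqrt\delta\,S^2,$$
and some further independent Gaussian noise. The sum of the two displayed variables is a version of $Y'$. Adding noise to the corner of the first gives a version of the observation that defines $\cF_{N,\lambda}$. By \eqref{immse} and Lemma \ref{couple}(1),
$$I(\Theta;\cG)\le I_N(\lambda)+O(\delta N^2)+O(N/\delta)=I_N(\lambda)+O(N^{3/2}).$$
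By the first assertion the same bound holds with $I_{N+1}(\lambda)$ on the right. So Lemma \ref{stable} applies to $\cG$ at both sizes. Since $\|g(U')-g(U^\circ)\|_2\to0$, the matrices $\phi_g$ at the two sizes are $o(1)$-close in $L^2$ in this coupling. Therefore $\nu_{N+1,\lambda}$ may be replaced by $\nu_{N,\lambda}$ in \eqref{backward}.

Finally $\sum_i|A_{i,R}|=|B_R|-1$, so \eqref{forward} minus \eqref{backward} is $\beta_R^\sigma(\nu_{N,\lambda})+o(1)$. Combine this with \eqref{snr} and \eqref{balance}.
\end{proof}

\begin{theorem}\label{main}
For every free ultrafilter $\omega$ on $\mathbb N$ there is a Borel probability measure $w_\omega$ on the set $\cP_0$ of Markov posterior algebras such that
$$\lim_{N\to\omega}h_N=\int_{\cP_0}\cB(P)\,dw_\omega(P).$$
\end{theorem}

\begin{proof}
Choose $M\in\{1,\dots,N-1\}$ with probability proportional to $M$, and independently choose $\lambda$ uniformly in $[0,1/\log N]$. Let $w_N$ be the law of $\nu_{M,\lambda}$. With probability tending to $1$ we have $M\ge\sqrt N$ and $\lambda$ is good for $M$ and $M+1$. Sum the increments in Proposition \ref{step} over $M<N$, average over $\lambda$, and use \eqref{pert}. For every $R\ge D$ and $\sigma$ this gives
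$$\limsup_{N\to\infty}\Big|\frac{I(U;Y)}{N^2}-\int\Big(\frac12\beta_R^\sigma+\frac14\mathfrak m\Big)dw_N\Big|\le C\sigma .$$
Let $w_\omega$ be the weak limit of $w_N$ along $\omega$. It does not depend on $R$ or $\sigma$, and it is carried by $\cP$ by Lemma \ref{limit}. Letting $N\to\omega$ and then $\sigma\to0$, we obtain
$$\lim_{N\to\omega}\frac{I(U;Y)}{N^2}=\int_{\cP}\Big(\frac12\beta_R+\frac14\mathfrak m\Big)dw_\omega\qquad\text{for every }R\ge D.$$
The left-hand side does not depend on $R$, while $\beta_R$ is non-decreasing in $R$ by Proposition \ref{mono}. Hence $\beta_R=\beta_D$ almost everywhere for all $R\ge D$, that is, $w_\omega$ is carried by $\cP_0$. The case $R=D$ and \eqref{hN} give the formula.
\end{proof}

\section{Consequences for $\chi(\mathbf y)$ and $\chi_{\rm orb}(y_1,\dots,y_d)$}

\begin{corollary}
The inequalities \eqref{sandwich} hold, and
$$\chi_{\rm orb}(y_1,\dots,y_d)\ge\min_{\cP_0}\cB-\sum_{k=1}^d\chi(y_k).$$
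If $\cB(P)\ge\chi^*(\mathbf y)$ for every $P\in\cP_0$, then $\lim_Nh_N=\underline\chi(\mathbf y)=\chi(\mathbf y)=\chi^*(\mathbf y)$.
\end{corollary}

\begin{proof}
The bounds on $h_N$ in terms of $\cB$ follow from Theorem \ref{main}, and $\chi\le\chi^*$ is proved in \cite{BCG}. Let $\Gamma$ be a microstate set of $\mathbf y$ with a sufficiently large norm cut-off. Then $p_N:=\mathbb P(Y\in\Gamma)\to1$, and
$$h(Y)\le\log2+p_N\log{\rm vol}(\Gamma)+(1-p_N)\,h(Y\,|\,Y\notin\Gamma).$$
Gaussians maximize entropy for a given second moment. So the last conditional entropy, normalized as in \eqref{hN}, is at most $\frac d2\log(C/(1-p_N))$. Hence $\liminf h_N\le\underline\chi(\mathbf y)$. The orbital bound follows from the identity $\chi(\mathbf y)=\chi_{\rm orb}(y_1,\dots,y_d)+\sum_k\chi(y_k)$ of \cite[Theorem 2.6]{HMU}, each $\chi(y_k)$ being finite. The last assertion is immediate from \eqref{sandwich}.
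\end{proof}

The next bound involves only the algebra $P_0:=W^*(\mathbf y)$ and finitely many distances in $L^2(\mathcal M)$. Put
$$\varrho(\mathbf x):=\sum_{|g|\le2D}{\rm dist}_{\|\cdot\|_2}\big(g,\ \mathcal D+P_0\big)^2 .$$

\begin{corollary}\label{closed}
There is a constant $C$, depending only on $n$, $D$ and the $\|x_k\|_{\ell^1}$, such that
$$\limsup_{N\to\infty}|h_N-\cB(P_0)|\le C\varrho(\mathbf x).$$
In particular $h_N$ converges if $\varrho(\mathbf x)=0$. If $\varrho(\sqrt t\,\mathbf x)=0$ for all $0<t\le1$, then
$$\underline\chi(\mathbf y)=\chi(\mathbf y)=\chi^*(\mathbf y)=\cB(W^*(\mathbf y)).$$
\end{corollary}

\begin{proof}
For a posterior algebra $P$, the orthogonal projection $E_P-E_{P_0}$ vanishes on $\mathcal D+P_0$. Hence $\sum_{|g|\le2D}\|E_P(g)-E_{P_0}(g)\|_2^2\le\varrho(\mathbf x)$. Let $K_A,K_A^0$ be the matrices of $P,P_0$. The first order term $(\Tr\otimes\tau)((K_A^0)^{-1}(K_A-K_A^0))$ vanishes. So Lemma \ref{gap} and Taylor's formula give $|L_P(A)-L_{P_0}(A)|\le C\varrho(\mathbf x)$ for $A\subset B_D$. The same bound holds for the quadratic term in \eqref{Bethe}, and Theorem \ref{main} gives the first assertion.

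Under the last hypothesis apply Lemma \ref{limit} to $\sqrt t\,\mathbf x$ with $\lambda=0$. It shows that the mean square error of $\mathbf x(U)$ given $\sqrt t\,\mathbf x(U)+S$ converges to
$$r(t):=\sum_k\|x_k-E_{W^*(\sqrt t\mathbf x+\mathbf s)}(x_k)\|_2^2.$$
By \eqref{immse}, $h_N\to\frac d2\log2\pi e+\frac12\int_0^1r(t)\,dt$. This is $\chi^*(\mathbf y)$, because the conjugate variables of $\mathbf x+t^{-1/2}\mathbf s$ are the conditional expectations of $t^{1/2}\mathbf s$ \cite{V5}, so that its free Fisher information is $d\,t-t^2r(t)$. Now use \eqref{sandwich}.
\end{proof}

\begin{remark}{\rm
The last hypothesis holds for small $\mathbf x$, by the usual uniqueness argument for Schwinger--Dyson equations (cf.~\cite{CGM}). Let $b\in L^2(\mathcal M)$ be orthogonal to $\mathcal D+P_0$. Let $\alpha_m$ be the supremum of $|\langle w,b\rangle|$ over the monomials $w$ in the $u_i^{\pm1}$ and the $y_k/\|y_k\|$ with at most $m$ group letters. Then $\alpha_0=0$ and $\alpha_m\le\|b\|_2$. Cut a reduced monomial as $w=f'f$ just before a letter $u_i$ or just after a letter $u_i^{-1}$. Expanding $\dv_i(f,f')$ gives
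$$\alpha_m\le5\sum_{j<m}\alpha_j+\varepsilon\,\alpha_{m+2D},\qquad\varepsilon:=2D\sum_k\|x_k\|_{\ell^1}(1+\|x_k\|_{\ell^1}).$$
Summing against $11^{-m}$ shows that $b=0$ if $\varepsilon\,11^{2D}<1/2$.}
\end{remark}

\begin{remark}\label{strict}{\rm
The inequality $\liminf h_N\le\underline\chi(\mathbf y)$ can be strict. Take $n=2$ and $x_k=u_2^k(u_1+u_1^{-1})u_2^{-k}$. The $y_k$ are free and identically distributed, so $\underline\chi(\mathbf y)-\frac d2\log2\pi e$ is a positive multiple of $d$. On the other hand ${\rm U}(N)^2$ is covered by $(Cd^2)^{4N^2}$ balls of radius $d^{-2}$ in operator norm. Conditioning on the ball that contains $U$ and using \eqref{immse} gives $I(U;Y)\le CN^2\log d$ for $d\ge2$. It is natural to ask whether $\chi(\mathbf y)=\cB(W^*(\mathbf y))$ holds for every $\mathbf x$. We have not been able to decide this.}
\end{remark}

\end{document}
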